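\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumerate,hyperref}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\PGL}{\textup{PGL}}
\newcommand{\B}{\textup{B}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
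\newcommand{\irr}{\textup{irr}}
\newcommand{\ad}{\textup{ad}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}

\title{\bf Virtual Classes of Free Group Character Varieties\\ and Langlands Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\SL_n$- and $\PGL_n$-character varieties of a free group have the same $E$-polynomial, and mirror symmetry has been conjectured to identify their classes in the Grothendieck ring of varieties. We show that this fails for $n=4$ and the free group of rank $3$, both for the whole character varieties and for their irreducible loci. Moreover, the classes on the $\SL_4$ side are not polynomials in the class of the affine line.

The obstruction is $2$-torsion in cohomology. We isolate it by studying the character stack relative to $\B\PGL_4$, and we compute it with Morava $K$-theory.
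\end{abstract}

\section{Introduction}

Let $G$ be a complex reductive group and $F_k$ the free group of rank $k$. The semisimple representations of $F_k$ in $G$ are parametrized by the character variety
\[ \X_G(F_k)=G^k\sslash G , \]
and the irreducible ones form an open subset $\X_G^\irr(F_k)$. Many invariants of these varieties have been computed by stratification. The $E$-polynomial was found by Cavazos and Lawton for $\SL_2$ \cite{CL}, by Lawton and Mu\~noz for $\SL_3$ \cite{LM}, and by Mozgovoy and Reineke for $\GL_n$ and $\PGL_n$ \cite{MR}. The finest additive invariant is the virtual class in the Grothendieck ring of varieties. For $\SL_2$ it was computed in \cite{GP}, and it is a polynomial in the class $q$ of the affine line.

\subsection*{Mirror symmetry for virtual classes}

Following Hausel and Thaddeus \cite{HT}, one expects the character varieties of $G$ and of its Langlands dual ${}^LG$ to be closely related. For surface groups, the comparison involves stringy corrections. For free groups, Florentino, Nozad and Zamora \cite{FNZ} proved that $\X_{\SL_n}(F_k)$ and $\X_{\PGL_n}(F_k)$ have equal $E$-polynomials without any correction, and that the same holds for their irreducible loci.

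Gonz\'alez-Prieto and Zamora \cite[Section 1]{GZ} formulate the \emph{geometric mirror symmetry conjecture} as an equality of virtual classes
\[ [\X_G(\Gamma)]=[\X_{{}^LG}(\Gamma)] . \]
They decompose both sides according to root data, and single out type $A$ and the irreducible locus as the cases on which the conjecture rests. By \cite{FNZ}, $E$-polynomials give no obstruction in either case for $\SL_n$ and free groups. We prove in Theorem \ref{thm:main} that the equality is nevertheless false.

\begin{theorem*}
In the Grothendieck ring of complex varieties,
\[ [\X_{\SL_4}(F_3)]\neq[\X_{\PGL_4}(F_3)] \qquad\text{and}\qquad [\X^\irr_{\SL_4}(F_3)]\neq[\X^\irr_{\PGL_4}(F_3)] . \]
These inequalities persist after inverting all non-zero polynomials in $q$, and neither class on the left becomes a rational function of $q$.
\end{theorem*}

\subsection*{Torsion and the maximal torus}

We distinguish the classes by their virtual Poincar\'e polynomials with coefficients in $\FF_2$. The use of torsion as an invariant of virtual classes is due to Ekedahl \cite{Ek1,Ek2}. In our case, the torsion comes from the maximal torus $T\subset\SL_4$ with the action of the Klein four-group $V\subset S_4$. This is the biquadratic norm one torus, whose class over non-closed fields was studied by Scavia \cite{Sc}. In Section \ref{sec:torus} we determine the odd mod $2$ cohomology of a smooth compact model of $T^k/V$ for every $k$. We obtain it from equivariant Morava $K$-theory in odd degrees, whose non-vanishing for a finite group was first exhibited by Kriz \cite{Kr}.

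The main difficulty is that the other strata could cancel this contribution. To control them, we keep track of the map from the character stack to $\B\PGL_4$. Classes of character stacks relative to a classifying stack were studied in \cite{GHV}. In Section \ref{sec:counting} we explain how such relative classes can be computed by counting points in central simple algebras. In Section \ref{sec:character} this leaves two terms that we do not evaluate. Both satisfy Poincar\'e duality, in dimensions that differ by $16$, so both can be eliminated when $q$ is a primitive $16$-th root of unity.

\section{The odd part of a virtual class}\label{sec:ring}

All stacks are quotient stacks of finite type by linear algebraic groups, and all fields contain $\CC$. For a stack $\mathfrak S$, take the Grothendieck ring of stacks over $\mathfrak S$, with the scissor relations and the relation that a vector bundle of rank $n$ multiplies a class by $q^n$. We denote by $\K(\mathfrak S)$ its tensor product with $\QQ(q)$ over $\ZZ[q]$. For a field $K$, the ring $\K(K)$ is the corresponding localization of the Grothendieck ring of $K$-varieties \cite{Ek1}. We write $\int$ for push-forward, and $[n]=1+q+\dots+q^{n-1}$.

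We use the following standard facts. A torsor under $\GL_n$, or under a quasi-trivial torus, multiplies a class by the class of the group. Hence, by spreading out, an element of $\K(\mathfrak S)$ is zero if it vanishes at every field-valued point. Moreover, if a diagonalizable group acts with finite stabilizers and a geometric quotient exists, then the quotient stack has the class of that quotient. This is seen by inducing to a torus and stratifying by stabilizers.

For a finite group $H$, an \emph{Artin--Tate class} in $\K(\B H)$ is a $\QQ(q)$-linear combination of finite $H$-sets. Such a combination is determined by its marks, that is, by the numbers of fixed points of the subgroups of $H$. The marks can be prescribed arbitrarily on conjugacy classes. Let $\one_H$ have mark $1$ at $H$ and mark $0$ at all proper subgroups. We have $[\B H]=1$ for every finite $H\subset\GL_3(\CC)$ \cite{Ma}. So, for $H\subset S_4$, Artin--Tate classes integrate to elements of $\QQ(q)$.

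\begin{example}\label{ex:AT}
The following classes are Artin--Tate.
\begin{enumerate}[(i)]
\item The torus $R_S=\GG_m^S$ of a finite $H$-set $S$. Its mark at $H$ is $\prod(q^{|O|}-1)$, where $O$ runs over the orbits.
\item A stable union of components of a diagonalizable group on which $H$ acts through a group of order at most $2$. Indeed, a stable component is a product of copies of $\GG_m$ with $x\mapsto\pm x$ or $x\mapsto x^{-1}$, and of $\GG_m^2$ with the factors exchanged.
\item The torus $x_1x_2x_3x_4=1$ with the action of $S_2\times S_2$. It is the locus $x_1x_2=y_1y_2\neq0$ in a quadric cone whose quadratic form splits off an invariant hyperbolic plane.
\end{enumerate}
\end{example}

By Bittner's presentation \cite{Bi}, there is a ring homomorphism $P\colon\K(\CC)\to\QQ(t)$ with
\[ P([Z])=\sum_i\dim H^i(Z;\FF_2)\,t^i \]
for $Z$ smooth and projective. We identify $q$ with $P(q)=t^2$. A smooth proper algebraic space becomes projective after blow-ups with smooth centers, also equivariantly. So this formula, and Lemma \ref{lem:transfer}(ii) below, extend to such spaces.

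\begin{definition}
The \emph{odd part} of $x\in\K(\CC)$ is $\pi(x)=\frac12\big(P(x)(t)-P(x)(-t)\big)$. The map $\pi$ is $\QQ(q)$-linear and vanishes on $\QQ(q)$. We call $x$ \emph{negligible} if $\pi(x)=0$, and write $x\approx y$ if $x-y$ is negligible. A function $f\in\QQ(t)$ has \emph{weight} $w$ if $f(t)=t^{2w}f(t^{-1})$. A class $x$ has weight $w$ if $P(x)$ does, and then so does $\pi(x)$.
\end{definition}

\begin{lemma}\label{lem:transfer}
\begin{enumerate}[(i)]
\item For $f\in\K(\B S_4)$, put $P_H=P(\int_{\B H}f)$. If $D_4$ is the dihedral subgroup of order $8$, then $P_{D_4}-P_{S_4}=\frac12(P_V-P_{A_4})$.
\item If $C_3$ acts on a smooth proper $Z$, then $P([Z/C_3])$ is the Poincar\'e polynomial of $H^*(Z;\FF_2)^{C_3}$.
\item A bundle of Severi--Brauer surfaces multiplies $P$ by $[3]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Geometric motives and Chow motives have the same Grothendieck group \cite{Bo}. Hence, for $U$ smooth of given dimension, $P([U])$ is an additive function of the motive of $U$ with $\FF_2$-coefficients.

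For (i), push forward to $\B S_3$. After passing to a $\GL_n$-torsor and stratifying, $f$ is given by a smooth variety $U$ with a free $S_3$-action. By transfers, the motive of $(U\times S)/S_3$ depends only on the module $\FF_2[S]$. Now use
\[ \FF_2[S_3]\oplus\FF_2^{\oplus2}\cong\FF_2[S_3/C_3]\oplus\FF_2[S_3/C_2]^{\oplus2}. \]
For (ii), the variety $(Z\times\GG_m)/\mu_3$ is a $\GG_m$-torsor over $[Z/C_3]$, and its motive is the invariant part of that of $Z\times\GG_m$. For (iii), stratify the base so that the bundle splits on a finite \'etale cover of odd degree. There, the powers of the relative canonical class give the projective bundle decomposition mod $2$, and this descends by transfer.
\end{proof}

\begin{lemma}\label{lem:duality}
If a finite group $\Gamma$ acts on a smooth projective variety $Z$ of pure dimension $d$, then the class of the stack $[Z/\Gamma]$ has weight $d$.
\end{lemma}

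\begin{proof}
Multiplying $Z$ by the flag variety of a faithful representation multiplies the class by a polynomial of the corresponding weight. The stabilizers then act faithfully on a sum of line bundles. It is therefore enough to treat smooth proper Deligne--Mumford stacks that are quotients by tori. These have the same class as their coarse spaces.

By Bergh's theorem \cite{Be}, a smooth Deligne--Mumford stack with finite inertia and abelian stabilizers acquires a smooth coarse space after finitely many blow-ups with smooth centers and root constructions along smooth divisors. Both operations preserve torus quotients. A root construction does not change the class. A blow-up with center $\mathfrak Y$ of codimension $c$ adds $(q+\dots+q^{c-1})[\mathfrak Y]$, which has weight $d$ by induction on $d$. We conclude by Poincar\'e duality on the final coarse space.
\end{proof}

\begin{lemma}\label{lem:positive}
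Let a finite $2$-group $\Gamma$ act on a smooth connected projective variety $Z$. Suppose that $[W/\Gamma'']$ is negligible whenever $W$ is a component of the fixed locus of a non-trivial subgroup, and $\Gamma''\subset\Gamma$ stabilizes $W$. Then $\pi([Z/\Gamma])$ is a polynomial with non-negative coefficients.
\end{lemma}

\begin{proof}
We use induction on $|\Gamma|$. Let $c$ be a central involution. If it acts trivially, then $[Z/\Gamma]$ is negligible. Otherwise, blow up $Z^c$. This preserves $\pi([Z/\Gamma])$. It also preserves the hypothesis, since each new fixed component is a blow-up of an old one along old ones, or a projectivized eigenbundle over an old one.

Now $Z^c$ is a divisor and $Z/c$ is smooth. If $W\subset Z$ is stable under a subgroup $\Gamma''\ni c$, then $[W/\Gamma'']$ and $[(W/c)/(\Gamma''/c)]$ have the same class. Indeed, they agree away from $Z^c$. Over $Z^c$, the normal bundle and its square give $\GG_m$-torsors over them with the same total space. The fixed components in $Z/c$ of non-trivial subgroups of $\Gamma/c$ are images of fixed components of non-trivial subgroups of $\Gamma$. So the induction applies to $\Gamma/c$ acting on $Z/c$.
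\end{proof}

\section{Counting points in central simple algebras}\label{sec:counting}

\begin{definition}
A \emph{test variety} over $K$ is a finite \'etale scheme, a generalized Severi--Brauer variety of an algebra of degree at most $4$, or the Weil restriction of a conic along a quadratic \'etale algebra. Let $I_K\subset\K(K)$ be the ideal generated by the test varieties without $K$-points. We write $|Y|$ for the class of $Y$ modulo $I_K$.
\end{definition}

For every test variety $Y$ there is a polynomial $p$ over $\QQ(q)$, with $p(0)=0$, such that $p([Y])=1$ over every field in which $Y$ has a point. For finite schemes, this is read off from the marks. In the other cases, the presence of a point gives
\[ [Y]=[n],\qquad [Y]=1+q[\operatorname{Spec}E]+q^2,\qquad\text{or}\qquad [Y]=1+q[C]^2+q^4, \]
where $C$ is a conic, so that $[C]^2=(1+q)[C]$ (cf.\ \cite{Ko}). In each case $[Y]$ satisfies a fixed polynomial with non-zero constant term.

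It follows that $e_Y=p([Y])$ is an idempotent. Modulo $I_K$ it is $1$ or $0$, according as $Y$ has a $K$-point or not. Conditions such as ``$A$ is a division algebra'' or ``$F$ is a field'' therefore have \emph{indicators} $\one[\,\cdot\,]$ in the ring of the relevant stack. The \emph{measure} of a condition is the integral of its indicator.

\begin{lemma}\label{lem:counting}
\begin{enumerate}[(i)]
\item Let $Y_1,\dots,Y_r$ be test varieties without $K$-points. If a variety $W$ has no points over the extensions of $K$ in which no $Y_i$ has a point, then $|W|=0$.
\item If $f\in\K(\mathfrak S)$ takes a value in $I_K$ at every $K$-point, for every $K$, then $f=0$.
\item For a quadratic field extension $E/K$, Weil restriction induces a ring homomorphism $\K(E)\to\K(K)/I_K$ with $q\mapsto q^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the product $\prod(1-e_{Y_i})$ vanishes at every point of $W$, so it annihilates $[W]$. By (i), Weil restriction respects the scissor relations, which gives (iii).

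For (ii), suppose that $f$ is non-zero at a $K$-point. Call a set $\Sigma$ of test varieties \emph{allowed} if all finite products $f\prod(1-e_Y)$ with $Y\in\Sigma$ are non-zero. Suppose that a test variety $Y'$ cannot be added to an allowed $\Sigma$. Then all sufficiently long products are unchanged by $e_{Y'}$, so they have non-zero pull-back to $Y'$. Their supports in $Y'$ are closed in the constructible topology, which is compact, and so they share a point $y$. Over $\kappa(y)$, the set $\Sigma$ is still allowed and $Y'$ has a point.

Iterating transfinitely, we reach a field $K'$ over which every test variety has a point or belongs to one allowed set. Since $f\in I_{K'}$, one of the finite products vanishes, which is a contradiction.
\end{proof}

We may thus prove identities by counting $K$-points, with indicators inserted, and then integrate them. We do so without further reference to the lemma, and we call elements of $\QQ(q)$ \emph{constants}. For example, each division algebra that occurs below has $q^d-1$ units, where $d$ is its dimension. A quadratic field has $1+q$ elements of norm one. A quaternion division algebra has $1+q^3$ elements of reduced norm one and $[3]$ quadratic subfields, and each of these subfields has $1+q^2$ embeddings.

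\begin{example}\label{ex:quaternion}
Let $F/K$ be a quadratic field extension with norm $N$, and put $n_F(u)=|\{x\in F:Nx=u\}|$. The quaternion algebras with an embedding of $F$ are the algebras $(F,u)$, and they form the stack $[\GG_m/F^*]$. Therefore
\[ \int_{F\hookrightarrow Q}=\frac1{q^2-1}\int_{u\in\GG_m}. \]
The total measure is $1/(q+1)$. The split algebras have indicator $n_F(u)/(q+1)$, so their measure is also $1/(q+1)$. Hence the division algebras containing $F$ have measure zero. Integrating over $F$ and dividing by $[3]$, we find that \emph{quaternion division algebras have measure zero}.
\end{example}

Let $T_\ad\subset\PGL_4$ be the diagonal torus. The stack $\B(T_\ad\rtimes S_4)$ classifies central simple algebras of degree $4$ with a maximal \'etale subalgebra.

\begin{lemma}\label{lem:anisotropic}
Let $H\subset S_4$ be transitive, and let $T_\ad\rtimes H$ act on a smooth projective variety $Y$ of pure dimension $d$. Then $\int_{\B(T_\ad\rtimes H)}\one_H[Y]$ has weight $d-3$.
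\end{lemma}

\begin{proof}
Let $O_1,\dots,O_r$ be the $H$-orbits on the twelve roots, and let $U_i$ be the sum of the root spaces in $O_i$. Let $R$ be the open torus in $\prod\PP(U_i)$. The other torus orbits have proper stabilizers in $H$. So $\one_H[R]=\one_H\prod[\,|O_i|\,]$, and the last product has weight $12-r$.

Neither $R$ nor $T_\ad$ has a non-zero $H$-invariant cocharacter. In particular, $T_\ad\to R$ has finite kernel. Choose an $H$-stable subtorus $S\subset R$ such that $T_\ad\times S\to R$ is an isogeny, with kernel $Z$. Then
\[ [(R\times Y)/(T_\ad\rtimes H)]\cong[(S\times Y)/(Z\rtimes H)] . \]
In a smooth projective $H$-equivariant toric compactification $\bar S$, no boundary orbit is $H$-stable. Thus, in the presence of $\one_H$, we may replace $S$ by $\bar S$. Since $\one_H$ is a rational combination of finite $H$-sets, Lemma \ref{lem:duality} gives the weight $(d+9-r)-(12-r)$.
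\end{proof}

\section{Quotients of the maximal torus}\label{sec:torus}

Let $T\subset\SL_4$ be the diagonal torus, and let $W$ be the irreducible two-dimensional representation of $A_4/V=C_3$ over $\FF_2$. Define $\chi_k=a_k+s_kW$ by
\[ \pi([T^k/V])=a_k+2s_k,\qquad \pi([T^k/A_4])=a_k . \]

\begin{theorem}\label{thm:torus}
We have $\chi_k=\sum_{m}\binom km(1+q^3)^{k-m}\nu_m$, where
\[ \nu_m=\sum_{h\geq0}\ \sum_{j=0}^{m-2h-2}\binom mh\big(t^{3+2j+6h}+t^{6m-3-2j-6h}\big)\Sym^jW . \]
\end{theorem}

\subsection{A smooth model}

The twelve coroots $e_i-e_j$ are the vertices of a cuboctahedron, and $A_4$ permutes them simply transitively. The stabilizer of a square face has order $2$ and preserves both diagonals. We may therefore cut the six squares along diagonals in an $A_4$-invariant way. The cones over the resulting triangles are unimodular. They define a smooth complete toric variety $\bar T\supset T$ with an action of $A_4$.

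An involution stabilizes just two non-zero cones, both diagonals. Its fixed locus consists of two projective lines, one through the scalars $\pm1$ and one through the scalars $\pm i$. These four scalars are the fixed points of $V$. At each of them, the tangent space is the s um of the three non-trivial characters.

Let $Y=\bar T^k$. Its boundary orbits have stabilizers of order at most $3$ and are negligible by Example \ref{ex:AT}. We modify $Y$ by three rounds of $A_4$-equivariant blow-ups. Let $c_1,c_2,c_3$ be the involutions. At a point of $Y^V$, write the tangent space as $N_1\oplus N_2\oplus N_3$, where $N_i$ is fixed by $c_i$.
\begin{enumerate}[(1)]
\item Blow up $Y^V$.
\item Blow up the strict transforms of the $Y^{c_i}$, which are now disjoint.
\item Blow up the strict transforms of the subspaces $\PP(N_i\oplus N_j)$ of the first exceptional divisors. They were separated in the previous step.
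\end{enumerate}
After (2), the $V$-fixed components are of the form $\PP(N_i)\times\PP(N_j)$. Their normal spaces contain two distinct characters, with multiplicities $1$ and $k+1$, and (3) reduces the second multiplicity to $1$. So all stabilizers on the resulting variety $\tilde Y$ are generated by reflections. Hence $Z_k=\tilde Y/V$ is a smooth proper algebraic space, and $[\tilde Y/V]$ is its iterated square root stack along three smooth divisors with normal crossings.

The centers and the exceptional divisors are built from finite sets by equivariant projective bundles and blow-ups. In particular, they are negligible. So the three branch divisors and their intersections have no odd cohomology. By Lemma \ref{lem:transfer}(ii),
\begin{equation}\label{eq:chi}
\chi_k=\sum_{d\text{ odd}}H^d(Z_k;\FF_2)\,t^d ,
\end{equation}
and $\chi_k$ has weight $3k$.

Let $K(n)$ be Morava $K$-theory at the prime $2$, with $n$ large compared to $k$. Write $K(n)_V$ for the corresponding Borel theory.

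\begin{lemma}\label{lem:morava}
There is a $C_3$-equivariant isomorphism $K(n)^{\textup{odd}}_V(Y)\cong H^{\textup{odd}}(Z_k;\FF_2)\otimes K(n)^*$.
\end{lemma}

\begin{proof}
The Morava $K$-theory of a finite abelian group is even. By the projective bundle and blow-up formulas, the three rounds of blow-ups do not change $K(n)_V^{\textup{odd}}$.

Let $\mathfrak Z'\to\mathfrak Z$ be a square root stack along a smooth divisor $\mathfrak D$, with reduced preimage $\mathfrak D'$. The pairs $(\mathfrak Z',\mathfrak D')$ and $(\mathfrak Z,\mathfrak D)$ have the same cohomology. By Leray--Hirsch, $K(n)^*(\mathfrak D')$ is free over $K(n)^*(\mathfrak D)$ on $1,e,\dots,e^{2^n-1}$, where $e$ is the Euler class of the normal bundle. Multiples of $e$ extend to $\mathfrak Z'$ by the Gysin map. We obtain an exact sequence
\[ 0\to K(n)^*(\mathfrak Z)\to K(n)^*(\mathfrak Z')\to\bigoplus_{0<j<2^n}e^jK(n)^*(\mathfrak D)\to0 . \]
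Applying this to the branch divisors, and then to $Z_k$, shows that pull-back from $Z_k$ to $[\tilde Y/V]$ is an isomorphism in odd degrees. Finally, the Atiyah--Hirzebruch spectral sequence of $Z_k$ degenerates because $n$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:torus}}

Consider the pointed $A_4$-space $M=\bar T\setminus\{-i\}$, with base point $1$. In each factor of $Y$, the Gysin map of the point $-i$ is split by integration, and restriction to the point $1$ is split by pull-back. By Lemma \ref{lem:morava}, the formula of the theorem holds with $\nu_m$ replaced by the series $\nu_m'$ of the odd reduced $K(n)_V$-cohomology of $M^{\wedge m}$. By induction and \eqref{eq:chi}, $\nu'_m$ has weight $3m$. So it suffices to compute $\nu'_m$ in degrees at most $3m$.

\medskip\noindent\emph{Ordinary equivariant cohomology.}
Write $H^*(V;\FF_2)=\FF_2[a,b]$, $\mathfrak m=(a,b)$ and $\delta=ab(a+b)$. The character lattice of $T$ is $\ZZ[V]/\ZZ$, and $V$ permutes the rays freely. Hence, up to free summands, the reduced cohomology of $M$ consists of the Heller shifts
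\[ H^2=\Omega^{-2}\FF_2,\qquad H^4=\Omega^2\FF_2 . \]
The reduced cochain complex is determined by a class in $\Ext^3_V(H^4,H^2)=H^7(V)$. If this class were non-zero, then $\tilde H^*_V(M)$ would be a torsion module over $H^*(V)$. But it has rank $2$ by the localization theorem. So the complex splits as $H^2[-2]\oplus H^4[-4]$.

Restriction to a fixed point is given by a scalar on $H^2$ and by an element of $H^6(V)$ on $H^4$. The points $1$ and $-1$ are joined by a fixed line of each involution. So restrictions to $-1$ are divisible by $\delta$, and the scalar at $-1$ is zero. Thus the restriction to the points $i$ and $-1$ is a triangular matrix. It becomes invertible after inverting $\delta$, and its diagonal entries are $C_3$-invariant. These entries are therefore $1$ and $\delta^2$.

Now take the $m$-th tensor power. A summand with $h$ factors $H^4$ lies in degree $2m+2h$, and it equals $\Omega^{-2s}\FF_2$ up to free summands, where $s=m-2h$. Consequently:
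\begin{itemize}
\item The image of $\tilde H_V^*(M^{\wedge m})$ in the cohomology of the fixed points is filtered by the number $h$ of coordinates allowed to equal $-1$. The $h$-th graded piece consists of $\binom mh$ copies of the ideal $\delta^{2h}\mathfrak m^{2s}$, where $\mathfrak m^{2s}=H^*(V)$ for $s\leq0$. This piece lies in degrees at least $2m+2h$.
\item The kernel is finite-dimensional. Its odd part comes from the negative Tate cohomology of the summands with $s<0$, and lies in degrees greater than $3m$.
\end{itemize}

\noindent\emph{The Atiyah--Hirzebruch spectral sequence.}
Put $N=2^{n+1}-1$. The first possible differential is the Milnor operation $Q_n$, of degree $N$ \cite{Ya}. It preserves the above filtration, and it acts on $H^*(V)$ as the derivation with $a\mapsto a^{N+1}$ and $b\mapsto b^{N+1}$. The homology of this Koszul complex is $\FF_2[a^2,b^2]/(a^{N+1},b^{N+1})$.

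The differential vanishes on $H^*(V)/\mathfrak m^{2s}$. By the long exact sequence, the homology of $\delta^{2h}\mathfrak m^{2s}$ lies in degrees at most $2N-2+6h$. Its odd part is spanned by the classes
\[ \delta^{2h}\,Q_n(ab)\,f(a^2,b^2),\qquad \deg f=j\leq s-2 . \]
For each $j$, these form a copy of $\Sym^jW$ in degree $N+d$, where $d=2+2j+6h$.

No cancellation involves these classes. They cannot be hit from a piece with larger $h$, because $d<2m+2h$. They cannot hit a piece with smaller $h$, because its homology vanishes in degree $2N+d$. The later Atiyah--Hirzebruch differentials have length at least $2N-1$, and are excluded by degree as well.

Since $K(n)$ has period $N-1$, these classes contribute $\binom mh\Sym^jW$ in degree $3+2j+6h$, which is less than $3m$. Nothing else contributes in odd degrees at most $3m$. Hence $\nu_m'=\nu_m$. \qed

\subsection{Consequences}

Since $\Sym^2W=1+W$, the theorem gives the following values.

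\begin{corollary}\label{cor:values}
We have $\chi_1=0$, $s_3=t^3(q+q^5)$, and
\begin{align*}
a_4&=t^3(11+q^2+26q^3+26q^6+q^7+11q^9),\\
s_4&=t^3(5q+q^2+4q^4+4q^5+q^7+5q^8).
\end{align*}
\end{corollary}

\begin{proposition}\label{prop:D}
For $H\subset S_4$, the variety $T^k/H$ and the stack $[T^k/H]$ have the same odd part. The polynomial $\sD=\pi([T^3/D_4])$ has weight $9$ and non-negative coefficients, and $\pi([T^3/S_4])=\sD-s_3$.
\end{proposition}

\begin{proof}
The fixed locus in $T^k$ of a non-trivial subgroup is a diagonalizable group, defined by a partition of the four coordinates. Its stabilizer acts on it through a group of order at most $2$. By Example \ref{ex:AT}(ii), the non-free locus is negligible in both quotients.

Choose a smooth projective $D_4$-equivariant toric compactification of $T^3$. The stabilizer of a boundary orbit fixes a non-zero cocharacter. So it has order at most $2$, or it is $S_2\times S_2$. Take the compactification to be the cube of the toric variety of a smooth invariant refinement of the Weyl fan. Each factor of a boundary orbit with stabilizer $S_2\times S_2$ is then $T$, or its quotient by the invariant one-parameter subgroup. Both are Artin--Tate by Example \ref{ex:AT}(iii), so the boundary is negligible.

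On the fixed locus of a non-trivial subgroup in a boundary orbit, the stabilizer acts through a group of order at most $2$. Hence Lemmas \ref{lem:duality} and \ref{lem:positive} apply. The last formula is Lemma \ref{lem:transfer}(i).
\end{proof}

\begin{lemma}\label{lem:BT}
In $\K(\B A_4)$ we have $[\B T_\ad]=u\,[T]$, where $u$ is an Artin--Tate class with marks
\[ u(V)=\frac1{[4]^2},\qquad u(A_4)=\frac{1+q+q^2}{1+q^4+q^8}. \]
\end{lemma}

\begin{proof}
Let $R_{12},R_4,R_3$ be the tori of the transitive $A_4$-sets of the indicated sizes. The roots embed $T_\ad$ in $R_{12}$, and the quotient $S$ satisfies $[S]=[R_{12}][\B T_\ad]$. The character lattice $L$ of $S$ consists of the cycles in the complete directed graph on four vertices. It is generated by six digons and eight directed triangles.

Color each arrow by the involution of $V$ that exchanges its ends. Counting colors maps $L$ onto the lattice $\Lambda\subset\ZZ^3$ of triples of equal parity. The vectors $(-1,1,1)$, $(1,-1,1)$, $(1,1,-1)$ form a basis of $\Lambda$, so $\Lambda$ is the character lattice of $R_3$.

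Modulo the triangles, the digons around each face add up to zero, and so do all six digons. Hence opposite digons become equal, and the quotient is $\Lambda/\ZZ(1,1,1)$. The triangles thus span a lattice $L'$ of rank $7$. Their only relation is that the four positively oriented faces of the tetrahedron have the same sum as the four negatively oriented ones. So $L'$ is the character lattice of $T\times R_4$, and we have an exact sequence
\[ 0\to L'\to L\oplus\ZZ\to\Lambda\to0 . \]
This makes $S\times\GG_m$ an $R_3$-torsor over $T\times R_4$. Therefore $u=[R_3][R_4]/((q-1)[R_{12}])$, and the marks follow from Example \ref{ex:AT}(i).
\end{proof}

\section{Character varieties of rank four}\label{sec:character}

Let $A$ be a central simple $K$-algebra of degree at most $4$, and let $\rho$ be a tuple of units of $A$. By a subrepresentation we mean a right ideal that is stable under left multiplication by $\rho$. We call $\rho$ \emph{simple} if the only subrepresentations over $K$ are $0$ and $A$. Equivalently, $K[\rho]$ is semisimple and the commutant of $\rho$ is a division algebra.

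The \emph{type} of a semisimple $\rho$ records the index of $A$, the ranks and multiplicities of the simple summands, and the dimensions of their endomorphism algebras and of the centers of these algebras. The next lemma is a motivic version of the M\"obius inversion used by Reineke \cite{Re} over finite fields.

\begin{lemma}\label{lem:mobius}
Let $\mu(\rho)=\sum_{l\geq1}(-1)^{l-1}\,\big|\{0=I_0\subsetneq\dots\subsetneq I_l=A\}\big|$, where the $I_j$ are subrepresentations. If $\rho$ is not semisimple, then $\mu(\rho)=0$. Otherwise, $\mu(\rho)$ is a constant that depends only on the type, and it equals $1$ if $\rho$ is simple.
\end{lemma}

\begin{proof}
Suppose that $J=\operatorname{rad}(K[\rho])A$ is non-zero, and let $j$ be the largest index with $J\not\subset I_j$. Insert $I_j+J$ into the flag if it differs from $I_{j+1}$, and delete $I_{j+1}$ otherwise. Since $I_j+J\neq A$ by Nakayama's lemma, this is a constructible sign-reversing involution. If $\rho$ is semisimple, its subrepresentations correspond to the right ideals of its commutant. These are counted by Schubert cells over division algebras.
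\end{proof}

Put $r(c)=|\{x\in K:x^2=c\}|$. For $A=M_2(K)$, the numbers of all tuples, of triangular tuples and of diagonal tuples with determinants $(c_1,\dots,c_k)$ are constants. Thus the lemma shows that
\begin{equation}\label{eq:rank2}
\text{the number of simple tuples in $\GL_2(K)$ is a combination of $1$ and $r(c_1)\cdots r(c_k)$.}
\end{equation}
Here and below, combinations have constant coefficients.

\subsection{The irreducible locus}

Let $G$ be $\SL_4$ or $\GL_4$, and let $A$ have degree $4$. For a subalgebra $B\subset A$, let $G_B$ be its group of units, restricted to those of reduced norm one in $A$ when $G=\SL_4$. The $K$-points of $[G^k/\PGL_4]$ are the pairs $(A,\rho)$ with $\rho\in G_A^k$. The open substack where the commutant is $K$ is $\X_G^\irr(F_k)$.

In this subsection, $E$ denotes a quadratic subfield of $A$ with centralizer $C$. Further, $F$ denotes a quartic subfield, and $\kappa(F)$ is its number of quadratic subfields. We define
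\[
\sA=\int_A\one[A\text{ division}]\,|G_A|^k,\qquad
\sB=\int_{E\subset A}\one[C\text{ division}]\,|G_C|^k,\qquad
\sC=\int_{F\subset A}(\kappa(F)-1)\,|G_F|^k .
\]

\begin{lemma}\label{lem:C}
For $G=\SL_4$ and $k\geq0$,
\[ \pi(\sC)=\frac13\left(\frac{a_{k+1}+2s_{k+1}}{[4]^2}-\frac{1+q+q^2}{1+q^4+q^8}\,(a_{k+1}-s_{k+1})\right). \]
\end{lemma}

\begin{proof}
For a field $F$, the number $\kappa(F)$ is the mark of $S_4/D_4$ at its Galois group. Apply Lemma \ref{lem:transfer}(i) to $\one[F\text{ field}]\,[T]^k[\B T_\ad]$, and then use Lemma \ref{lem:BT}. The quotients of $T^{k+1}$ by cyclic subgroups of $A_4$ are negligible, so only the marks at $V$ and $A_4$ matter. We may thus drop the indicator and replace $u$ by
\[ u(A_4)+\tfrac13\big(u(V)-u(A_4)\big)[A_4/V]. \]
The formula now follows from the definition of $\chi_{k+1}$.
\end{proof}

\begin{lemma}\label{lem:x}
The classes $x=\int_{E\subset A}\one[C\text{ division}]$, $\int_{F\subset A}\kappa(F)$ and $\int_{F\subset A}1$ are negligible.
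\end{lemma}

\begin{proof}
We follow the classical construction of a biquadratic subfield. The elements $y\in A$ with $ye=\bar ey$ for all $e\in E$ form a space of dimension $8$. If $C$ is a division algebra, the non-zero ones are invertible. Let $x'$ be the measure of the triples $(A,E,y)$ with $C$ division and $y^2\in K^*$. For these, $A=(E,y^2)\otimes Q$ and $C=Q_E$. So
\[ x'=(q-1)\int_E\int_Q\one[Q_E\text{ division}]=0 \]
by Example \ref{ex:quaternion}, since a quaternion division algebra is split by $E$ exactly when it contains $E$.

If $y^2\notin K$, then $E'=K(y^2)$ is quadratic and $EE'$ is biquadratic. Given such an $E'\subset C$, the elements $y$ that commute with $E'$ form a space of dimension $4$. Hence
\[ (q^8-1)\,x=(q^4-1)\,x''+(1-[3])\,x', \]
where $x''$ is the measure of the triples $(A,E,E')$ with $C$ division. The triples with $C$ split have constant measure. Therefore $x''\approx\int_{\B V}\one_V[\B T_\ad]$, which is negligible by Lemma \ref{lem:BT} and $\chi_1=0$.

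Counting the quadratic extensions of $E$ in $C$ gives $\int\kappa(F)\approx(1+q^2+q^4)x$. Finally, $\int(\kappa(F)-1)$ is negligible by Lemma \ref{lem:C} with $k=0$.
\end{proof}

\begin{lemma}\label{lem:types}
Every semisimple type in $[G^k/\PGL_4]$ that is not simple has negligible measure. The varieties $\X^\irr_{\GL_3}(F_k)$, $\X^\irr_{\GL_2}(F_k)$ and $\X^\irr_{\SL_2}(F_k)$ are negligible.
\end{lemma}

\begin{proof}
First let $A$ be split. Call a function on $\GG_m^k$ \emph{elementary of rank $n$} if it is a combination of functions
\[ c\mapsto\int_{K_1,\dots,K_l}\Big|\Big\{x_i\in(K_i^*)^k:\prod_iN_{K_i/K}(x_i)^{j_i}=c\Big\}\Big| , \]
where the $K_i$ run over the fields of given degrees $d_i\leq3$, and $\sum j_id_i=n$. Constants are elementary.

We claim that the measure of each type in $M_n(K)$, as a function of the determinant, is elementary if $n\leq3$, or if $n=4$ and the type is not simple. For non-simple types this follows by induction on $n$, using inclusion and exclusion on isomorphisms between the summands. A simple tuple of rank $n\in\{2,3\}$ with commutant different from $K$ is a non-scalar tuple in a field of degree $n$, so its measure is elementary. The remaining type, with commutant $K$, is then elementary by Lemma \ref{lem:mobius}, because the numbers of block triangular tuples are constants.

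The integral of an elementary function is a constant. Its value at $c=1$ involves powers of the groups $\prod N(x_i)^{j_i}=1$. If some $d_i=j_i=1$, such a group is a quasi-trivial torus. For rank $2$ or $4$, all the other cases are covered by Example \ref{ex:AT}(ii) and (iii). So the split locus is negligible.

Next let $A=M_2(Q)$, with $Q$ a division algebra. The two summands are tuples in $Q^*$, and each generates $K$, a quadratic field, or $Q$. For subalgebras $B_1,B_2\subset Q$, consider the pairs of units whose reduced norms multiply to $1$. If $B_2\subset B_1$, their number is $|B_2^*|$ times the number of elements of norm one in $B_1$. For two non-isomorphic quadratic fields, it is a constant by Example \ref{ex:AT}(iii). The numbers of subfields, of embeddings and of conjugates of a tuple are also constants. Thus the number of tuples of each type is independent of $Q$, and its integral vanishes by Example \ref{ex:quaternion}.

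The same two arguments apply in rank $2$. In rank $3$, Lemma \ref{lem:transfer}(iii) allows us to insert the indicator of the split locus without changing $P$.
\end{proof}

\begin{proposition}\label{prop:irr}
We have $[\X^\irr_G(F_k)]\approx\sA-\sB+\sC$. For $G=\GL_4$ this class is negligible.
\end{proposition}

\begin{proof}
Integrate $\mu$ over $[G^k/\PGL_4]$. The division algebras contribute $\sA$. For $A=M_4(K)$ and for $A=M_2(Q)$, the orders of $G_A$ and of its parabolic subgroups are constants, as are the numbers of flags. So these two loci contribute a constant. By Lemmas \ref{lem:mobius} and \ref{lem:types}, the measure of the simple tuples is therefore $\approx\sA$. We sort them by their commutant.
\begin{itemize}
\item The commutant $K$ gives $[\X_G^\irr(F_k)]$.
\item The stack on which the commutant is a quaternion algebra over $K$, split or not, is $\X'\times\B\PGL_2$. Here $\X'$ is $\X^\irr_{\GL_2}(F_k)$, or $2^k$ copies of $\X^\irr_{\SL_2}(F_k)$. Its division locus has measure zero.
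\item A quaternion algebra over a quadratic field gives a multiple of $x$.
\item A division algebra of degree $4$ gives $|G_K|^kz$, where $z=\int_A\one[A\text{ division}]$.
\item A quartic field gives $\approx\int_{F\subset A}|G_F|^k$. Indeed, the number of tuples that do not generate $F$ is a combination of $1$ and $\kappa(F)$, and Lemma \ref{lem:x} applies.
\item A quadratic field gives a class that we call $\sB'$.
\end{itemize}
To find $\sB'$, consider the triples $(A,E,\rho)$ with $\rho\in G_C^k$ simple over $E$. Their measure is $\approx\sB$, because the locus where $C$ is split contributes a constant by \eqref{eq:rank2}. The commutant of $\rho$ in $C$ is $C$, a quartic field, or $E$. The first case is a multiple of $x$. The second gives $\approx\int\kappa(F)|G_F|^k$. The third differs from $\sB'$ by a constant multiple of $[\X']$, which is negligible. Altogether,
\[ [\X^\irr_G(F_k)]\approx\sA-\sB+\sC-|G_K|^kz . \]
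For $G=\GL_4$, the orders of the groups $G_B$ are constants, so $\sB$ and $\sC$ are negligible by Lemma \ref{lem:x}. For $k=1$ the left side vanishes, and we obtain $(q^{16}-q)z\approx0$. Both statements follow.
\end{proof}

\begin{proposition}\label{prop:weights}
Let $G=\SL_4$ and $k=3$. Then $\sA$ has weight $30$ and $\sB$ has weight $14$. Moreover, $\pi(\sB)$ has no pole at $q^8=-1$.
\end{proposition}

\begin{proof}
Take equivariant resolutions of the closures of $\SL_4$ and of $\textup{S}(\GL_2\times\GL_2)$ in $\PP(M_4\oplus\CC)$, without changing these groups. A point at infinity gives a non-zero singular element of the algebra. So, for division algebras, we may replace $G_A$ and $G_C$ by smooth projective varieties of dimensions $15$ and $7$.

Let $Y$ be the Severi--Brauer variety of right ideals of reduced dimension $2$ in $A$, and let $Y'$ be the Weil restriction of the conic of $C$. Then
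\[ \one[A\text{ division}]=\Big(1-\frac{[Y]}{1+q^4}\Big)\Big(1-\frac{[Y]}{(1+q^2)[3]}\Big),\qquad \one[C\text{ division}]=1-\frac{[Y']}{1+q^2}. \]
The weight of each denominator is the dimension of the corresponding numerator.

A division algebra $C$ has $1+q^2+q^4$ maximal subfields. Dividing by this number expresses $\sB$ through the integrals of Lemma \ref{lem:anisotropic}, so $\sB$ has weight $21-3-4=14$. For a division algebra $A$, counting elements according to the field that they generate gives
\[ 1=\sum_{F\subset A}\left(\frac{q^3-1}{q^{15}-1}-\frac{(q-1)(q^2+q^4)}{(q^{15}-1)(1+q^2+q^4)}\,\kappa(F)\right), \]
where the sum is the integral over the variety of maximal subfields. Both coefficients have weight $-12$. Hence $\sA$ has weight $45-3-12=30$.

Finally, $2(1+q^2)\sB$ is an integral combination of quotients of varieties by subgroups of $\PGL_4\subset\GL_{15}$. The class of $\GL_{15}$ does not vanish at a primitive $16$-th root of unity.
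\end{proof}

\subsection{The reducible locus}

From now on $k=3$. Let $\theta$ and $\alpha$ be the classes of $\X_{\GL_2}(F_3)$ and of its reducible locus $\Sym^2(\GG_m^3)$, regarded as functions of the determinant $c\in\GG_m^3$. Let $\mathcal R$ be the algebra over $\QQ(q)$ generated by the functions $r(c')$, where $c'$ is a Laurent monomial in $c_1,c_2,c_3$.

\begin{lemma}\label{lem:theta}
We have $\theta+q^2\alpha\in\mathcal R$.
\end{lemma}

\begin{proof}
In this proof, $F$ runs over the quadratic fields, and $n_Q(c)$ counts the elements of reduced norm $c$ in a quaternion algebra $Q$. Sorting by commutants and using \eqref{eq:rank2} and Example \ref{ex:quaternion}, we find modulo $\mathcal R$ that
\begin{equation}\label{eq:theta}
\alpha=\int_F\prod_{i=1}^3n_F(c_i),\qquad \theta=\Big(1-\frac1{q+1}\Big)\alpha+\int_Q\one[Q\text{ division}]\prod_{i=1}^3n_Q(c_i).
\end{equation}

For Laurent monomials $c,c'$, the functions $\int_Fn_F(c)$ and $\int_Fn_F(c)n_F(c')$ lie in $\mathcal R$. Indeed, modulo $\mathcal R$, they count the fibers of $\Sym^2\GG_m$ and of $\Sym^2\GG_m^2$. The first fiber is a line, and the second is the surface $p^2=(s^2-c)(s'^2-c')$. Substituting $p=m(s^2-c)$ turns this surface into $(s'-ms)(s'+ms)=c'-cm^2$. This equation, as well as the loci where $s^2=c$, is counted by elements of $\mathcal R$.

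Fix $F$ and write $n_i=n_F(c_i)$. The function $(q^2-1)\int_{F\hookrightarrow Q}n_Q(c_1)n_Q(c_3)$ counts the solutions of
\[ Nx_1-uNy_1=c_1,\qquad Nx_3-uNy_3=c_3,\qquad u\in K^*,\quad x_i,y_i\in F. \]
The solutions with $y_1=y_3=0$ number $(q-1)n_1n_3$. Those with exactly one $y_i=0$ number
\[ (q^2-1)\big(n_1(q^2-n_3)+n_3(q^2-n_1)\big). \]
For the others, put $v_i=x_i/y_i$ and $w_i=1/y_i$, so that
\[ Nv_1-c_1Nw_1=Nv_3-c_3Nw_3\neq0,\qquad w_1,w_3\neq0 . \]
The form $Nv_1-Nv_3$ is hyperbolic. If the common value is allowed to vanish, the count is thus a combination of $1$ and $n_F(c_1c_3)$. The value zero accounts for $(q^2-1)^2n_1n_3$. Hence the total is
\[ \big((q-1)-2(q^2-1)-(q^2-1)^2\big)n_1n_3=(q-q^4)\,n_1n_3 \]
plus a combination of $1$, $n_1$, $n_3$ and $n_F(c_1c_3)$. The split algebras $Q$ contribute a constant.

For a division algebra, $n_Q(c_2)=\sum_{F\subset Q}n_F(c_2)+(1-[3])\,r(c_2)$. So the last term of \eqref{eq:theta} equals $\frac{q-q^4}{q^2-1}\alpha$ modulo $\mathcal R$. It remains to note that $1-\frac1{q+1}+\frac{q-q^4}{q^2-1}=-q^2$.
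\end{proof}

\begin{proposition}\label{prop:red}
The reducible locus of $\X_{\SL_4}(F_3)$ has odd part $-q^4\sD-s_3$. The reducible locus of $\X_{\GL_4}(F_3)$ is negligible.
\end{proposition}

\begin{proof}
Let $Z\subset\Sym^2\X_{\GL_2}(F_3)$ consist of the pairs whose determinants multiply to $1$. The direct sum map from $Z$ to $\X_{\SL_4}(F_3)$ is injective away from the abelian locus, where it is the map $T^3/D_4\to T^3/S_4$. The reducible representations outside its image are parametrized by $\X^\irr_{\GL_3}(F_3)$. By Proposition \ref{prop:D} and Lemma \ref{lem:types}, the odd part in question is $\pi([Z])-s_3$.

We compute $[Z]$ as the class of a quotient stack by $S_2$. It is the integral of the Weil restriction of $\theta(c)$ over all quadratic \'etale algebras $E$ and all triples $c$ of elements of norm one in $E$. Replacing $\theta$ by $\alpha$ gives $[T^3/D_4]$. On the locus where $E$ is split, both integrals are negligible by Lemma \ref{lem:theta} and Example \ref{ex:AT}. On the locus where $E$ is a field, Weil restriction is additive and sends $q$ to $q^2$. There, the elements of $\mathcal R$ give diagonalizable groups with an involution, which are negligible. Hence $\pi([Z])=-q^4\sD$.

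For $\GL_4$, the same decomposition involves symmetric powers of $\GG_m^3$ and the symmetric square of $\X_{\GL_2}(F_3)$. The classes of the former are polynomials in $q$. The class of $\X_{\GL_2}(F_3)$ is a constant by Lemma \ref{lem:theta}, and hence so is that of its symmetric square.
\end{proof}

\subsection{Failure of mirror symmetry}

\begin{theorem}\label{thm:main}
The classes $[\X_{\PGL_4}(F_3)]$ and $[\X^\irr_{\PGL_4}(F_3)]$ are negligible. The classes $[\X_{\SL_4}(F_3)]$ and $[\X^\irr_{\SL_4}(F_3)]$ are not.
\end{theorem}

\begin{proof}
The variety $\X_{\PGL_4}(F_3)$ is the quotient of $\X_{\GL_4}(F_3)$ by $\GG_m^3$, which acts with finite stabilizers. So the two classes differ by the factor $(q-1)^3$, and the same holds for the irreducible loci. The first statement follows from Propositions \ref{prop:irr} and \ref{prop:red}.

For $\SL_4$, we now write $\sA,\sB,\sC$ for the odd parts of these classes. Then
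\[ \pi([\X^\irr_{\SL_4}(F_3)])=\sA-\sB+\sC,\qquad \pi([\X_{\SL_4}(F_3)])=\sA-\sB+\sC-q^4\sD-s_3 . \]
The functions $\sA,\sB,\sC,\sD,s_3$ have weights $30,14,6,9,9$. Apply the operator $f(t)\mapsto f(t)-q^{30}f(t^{-1})$, and then set $q^8=-1$. The term $\sA$ disappears. The term $\sB$ is multiplied by $1-q^{16}$, so it disappears by Proposition \ref{prop:weights}. If the first class is negligible, we obtain $\sC=0$ modulo $q^8+1$. If the second is negligible, we obtain
\begin{equation}\label{eq:final}
(q^4-q)\,\sD=2\sC-(1-q^5)\,s_3\pmod{q^8+1}.
\end{equation}

The remaining computations are modulo $q^8+1$. Here $[4]^{-2}=\frac12q^4(1-q)^2$ and $(1+q^4+q^8)^{-1}=-q^4$. By Corollary \ref{cor:values},
\begin{align*}
t^{-3}(a_4+2s_4)&=1-q+3q^2+26q^3+8q^4+8q^5+26q^6+3q^7,\\
t^{-3}(a_4-s_4)&=16-16q+26q^3-4q^4-4q^5+26q^6 .
\end{align*}
Lemma \ref{lem:C} then gives
\begin{align*}
2t^{-3}\sC&=\tfrac13q^4t^{-3}\big((1-q)^2(a_4+2s_4)+2(1+q+q^2)(a_4-s_4)\big)\\
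&=-1-18q-18q^2-q^3-13q^4-2q^5+2q^6+13q^7 .
\end{align*}
This is non-zero, which settles the case of the irreducible locus.

Since $t^{-3}(1-q^5)s_3=q+q^2+q^5-q^6$, the right side of \eqref{eq:final} is $t^3$ times
\[ -1-19q-19q^2-q^3-13q^4-3q^5+3q^6+13q^7 . \]
Let $d_j$ be the coefficient of $t^j$ in $\sD$. As $d_j=d_{18-j}$, we have
\[ t^{-3}\sD=d_3(1+q^6)+d_5(q+q^5)+d_7(q^2+q^4)+d_9q^3 . \]
Comparing the constant terms in \eqref{eq:final} gives $d_7=1$. Comparing the coefficients of $q^5$ gives $d_5-d_7=-3$. Hence $d_5=-2$, which contradicts Proposition \ref{prop:D}.
\end{proof}

\begin{remark}
The theorem does not bear on the conjecture of \cite{FNZ}, which concerns the $E$-polynomials of free group character varieties for general Langlands dual groups. Our argument also leaves open the case of $\SL_4$ and $F_2$. There the weights of $\sA$ and $\sB$ differ by $8$, and we have not excluded a pole of $\pi(\sB)$ at $q^4=-1$.
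\end{remark}

\begin{thebibliography}{99}

\bibitem{Be} D.~Bergh. Functorial destackification of tame stacks with abelian stabilisers. \emph{Compos. Math.} 153 (2017), 1257--1315.

\bibitem{Bi} F.~Bittner. The universal Euler characteristic for varieties of characteristic zero. \emph{Compos. Math.} 140 (2004), 1011--1032.

\bibitem{Bo} M.~V. Bondarko. Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general). \emph{J. K-Theory} 6 (2010), 387--504.

\bibitem{CL} S.~Cavazos and S.~Lawton. $E$-polynomial of $\SL_2(\CC)$-character varieties of free groups. \emph{Internat. J. Math.} 25 (2014), 1450058.

\bibitem{Ek1} T.~Ekedahl. The Grothendieck group of algebraic stacks. arXiv:0903.3143.

\bibitem{Ek2} T.~Ekedahl. A geometric invariant of a finite group. arXiv:0903.3148.

\bibitem{FNZ} C.~Florentino, A.~Nozad, and A.~Zamora. Serre polynomials of $\SL_n$- and $\PGL_n$-character varieties of free groups. arXiv:1912.05852.

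\bibitem{GP} \'A.~Gonz\'alez-Prieto. Pseudo-quotients of algebraic actions and their application to character varieties. arXiv:1807.08540.

\bibitem{GHV} \'A.~Gonz\'alez-Prieto, M.~Hablicsek, and J.~Vogel. Virtual classes of character stacks. arXiv preprint, 2022.

\bibitem{GZ} \'A.~Gonz\'alez-Prieto and A.~Zamora. Root data in character varieties. arXiv:2408.03111.

\bibitem{HT} T.~Hausel and M.~Thaddeus. Mirror symmetry, Langlands duality, and the Hitchin system. \emph{Invent. Math.} 153 (2003), 197--229.

\bibitem{Ko} J.~Koll\'ar. Conics in the Grothendieck ring. \emph{Adv. Math.} 198 (2005), 27--35.

\bibitem{Kr} I.~Kriz. Morava $K$-theory of classifying spaces: some calculations. \emph{Topology} 36 (1997), 1247--1273.

\bibitem{LM} S.~Lawton and V.~Mu\~noz. $E$-polynomial of the $\SL(3,\CC)$-character variety of free groups. \emph{Pacific J. Math.} 282 (2016), 173--202.

\bibitem{Ma} I.~Martino. The Ekedahl invariants for finite groups. \emph{J. Pure Appl. Algebra} 220 (2016), 1294--1309.

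\bibitem{MR} S.~Mozgovoy and M.~Reineke. Arithmetic of character varieties of free groups. \emph{Internat. J. Math.} 26 (2015), 1550100.

\bibitem{Re} M.~Reineke. Counting rational points of quiver moduli. \emph{Int. Math. Res. Not.} (2006), Art.\ ID 70456.

\bibitem{Sc} F.~Scavia. On the motivic class of an algebraic group. \emph{Algebra Number Theory} 14 (2020), 855--866.

\bibitem{Ya} N.~Yagita. On the Steenrod algebra of Morava $K$-theory. \emph{J. London Math. Soc.} (2) 22 (1980), 423--438.

\end{thebibliography}

\end{document}
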